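\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\et}{\textup{\'et}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grint}{gr.int}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

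\begin{document}

\title[Integral points and large fundamental groups: a short proof]{A short proof of the sparsity of integral points on varieties with large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunebarbe and Maculan proved that a variety over a number field with large fundamental group has subpolynomially many integral points of bounded height. This note gives a short proof of their theorem, by way of a sharper statement: a residue class modulo a prime $p$ contains boundedly many integral points of height at most a fixed power of $p$. A compactness argument leaves just one subvariety, one \'etale cover and one determinant to consider.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two notions that enter the theorem, and with the way it has been proved so far.

\subsection{Growth of integral points}

\subsubsection{Notation}
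Throughout, $K$ is a number field, $\cO_K$ its ring of integers and $\bar K$ an algebraic closure. Consider a projective variety $X$ over $K$, an open subset $U \subset X$, and an absolute logarithmic height $h_L$ attached to an ample line bundle $L$ on $X$. Fix a projective flat model of $X$ over $\cO_K$. Removing from it the closure of $X \smallsetminus U$ gives a model $\cU$ of $U$.

\subsubsection{Linear growth}
Following \cite{BM}, the \emph{growth rate of integral points} is
\[
\grint_K(X,L,U) := \sup_S \, \limsup_{c \to \infty} \frac{\log^+ \#\{x \in \cU(\cO_{K,S}) : h_L(x) \le c\}}{c}.
\]
Here $S$ runs over the finite sets of places containing the Archimedean ones, and $\log^+ t = \log\max\{1,t\}$. The rate vanishes exactly when, for all $S$ and $\epsilon > 0$, there are $O(B^\epsilon)$ points in $\cU(\cO_{K,S})$ of multiplicative height at most $B$.

\subsubsection{Earlier work}
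Bounds of this kind rest on the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}. Ellenberg and Venkatesh \cite{EV} observed, for curves, that the method gains from passing to an \'etale cover. Ellenberg, Lawrence and Venkatesh \cite{ELV} turned this into the bound $O(B^\epsilon)$ for varieties carrying a geometric variation of Hodge structure whose period map has discrete fibers. Their result was extended to large fundamental groups by Brunebarbe and Maculan \cite{BM}, and to mixed Hodge structures by Chiu \cite{Chiu22}. See \cite{Chiu26} and \cite{Mem} for recent developments.

\subsection{Large fundamental groups}

Let $V$ be a normal integral variety over an algebraically closed field of characteristic $0$. As in Koll\'ar \cite{Kol}, its \'etale fundamental group is called \emph{large} if $\pi_1^\et(\tilde Y) \to \pi_1^\et(V)$ has infinite image whenever $\tilde Y$ is the normalization of an integral closed subvariety of $V$ of positive dimension. Semi-abelian varieties and curves of positive genus are examples; many more are listed in \cite[\S 1.2]{BM}.\footnote{Numbered references to \cite{BM} and \cite{ELV} follow the arXiv versions.}

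\subsection{Main result}

The statement to be proved is the following.

\begin{maintheorem}[Brunebarbe--Maculan]
Let $U$ be an open subset of a projective variety $X$ over a number field $K$. Assume that $U$ is normal and geometrically integral, and that $U_{\bar K}$ has large \'etale fundamental group. Then $\grint_K(X,L,U) = 0$ for every ample line bundle $L$ on $X$.
\end{maintheorem}

It will follow by counting residue classes from a more precise result. Write $h$ for the absolute logarithmic Weil height on projective space. Two $R$-points of a scheme are \emph{congruent modulo $p$} if they induce the same $R/pR$-point.

\begin{theoremintro}\label{Thm:Classes}
Let $R = \cO_K[1/s]$ for an integer $s \ge 1$. Let $\cU$ be a subscheme of $\bbP^n_R$ whose generic fiber $U$ is normal and geometrically integral, with $U_{\bar K}$ having large \'etale fundamental group.

Then, for each integer $a \ge 1$, there is an integer $C \ge 1$ such that, for every prime $p \ge C$, each congruence class modulo $p$ in $\cU(R)$ contains at most $C$ points $x$ with $h(x) \le a \log p$.
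\end{theoremintro}

Two elementary statements go into the proof. The arithmetic one is the estimate of a single determinant. Say that points of $\bbP^n$ \emph{impose $r$ conditions in degree $m$} if the matrix of values of the monomials of degree $m$ at these points has rank $r$.

\begin{theoremintro}\label{Thm:Arithmetic}
Let $R = \cO_K[1/s]$, let $p \nmid s$ be a prime, and let $m, N \ge 1$ be integers. Let $\pi \colon \cV \to \bbP^n_R$ and $\phi \colon \cV \to \bbP^{n'}_R$ be morphisms of $R$-schemes of finite type, with $\pi$ unramified. Suppose that $z_1, \dots, z_N \in \cV(R)$ are congruent modulo $p$ and that, over $K$,
\begin{enumerate}
\item the points $\phi(z_j)$ are linearly independent;
\item the points $\pi(z_j)$ impose at most $N/2$ conditions in degree $m$.
\end{enumerate}
Then
\[ \frac{m}{2} \log p \le \max_j h(\phi(z_j)) + \log N. \]
\end{theoremintro}

The geometric one concerns a single subvariety, which may be defined over a bigger field.

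\begin{theoremintro}\label{Thm:Geometry}
Let $k \subset F$ be algebraically closed fields of characteristic $0$, and $U$ a normal integral variety over $k$ with large \'etale fundamental group. Let $Y \subset U_F$ be an integral closed subvariety of positive dimension, and $d \ge 1$ an integer.

Then there is a connected finite \'etale cover $U' \to U$, defined over $k$, such that every irreducible component of $Y \times_U U'$ has degree at least $d$ over $Y$.
\end{theoremintro}

The two are linked as follows. If Theorem~\ref{Thm:Classes} failed, the offending points would have infinitely many limits in an ultrapower $F$ of $\bar K$, and some of these would be dense in a subvariety $Y$ of positive dimension. On a cover of $Y$ of large degree, line bundles coming from $Y$ have many more sections than on $Y$ itself. This produces points as in Theorem~\ref{Thm:Arithmetic} whose heights are too small.

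\subsubsection*{Comparison with the earlier proofs}
The plan of combining \'etale covers, the Chevalley--Weil theorem and determinants is that of \cite{EV}, \cite{ELV} and \cite{BM}. Much of the work in the last two papers goes into making it uniform over subvarieties. Three parts of the proof in \cite{BM} disappear here.
\begin{itemize}
\item No cover has to serve all subvarieties at once. Hence there are no Hilbert schemes, families of normal cycles or topological trivializations over the complex numbers.
\item The uniform covering theorems of Broberg \cite{Bro} and Chen \cite{Chen} are not used. Neither is the induction on dimension, with its degree bounds for singular loci. Theorem~\ref{Thm:Arithmetic} is proved from scratch and is indifferent to singularities.
\item The cover is neither descended to $K$ nor twisted. With absolute heights and congruences modulo a rational prime, enlarging $K$ costs nothing.
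\end{itemize}
In exchange, the proof gives no value for $C$, and it does not recover the two intermediate theorems of \cite{BM}, which have their own interest.

Theorem~\ref{Thm:Arithmetic} is a crude variant of Heath-Brown's estimate; compare the account in \cite[Remark 2.7]{ELV}. Theorem~\ref{Thm:Geometry} is a specialization argument in the spirit of \cite[Exp.~X]{SGA1} and \cite[\S 2]{Kol}. Obtaining uniform bounds from ultrapowers is a familiar device \cite{vdDS}, and nonstandard points were combined with unramified covers in Robinson and Roquette's proof of the Siegel--Mahler theorem \cite{RR}.

\subsubsection*{Organization of the paper}
Theorem~\ref{Thm:Geometry} is proved in Section~\ref{Sec:Geometry} and Theorem~\ref{Thm:Arithmetic} in Section~\ref{Sec:Arithmetic}. Section~\ref{Sec:Proof} deduces Theorem~\ref{Thm:Classes} and the Main theorem.

\subsubsection*{Conventions}
Varieties are separated schemes of finite type over a field. Subschemes are locally closed, and irreducible components carry the reduced structure. \emph{Spreading out} refers to the limit arguments of \cite[\S\S 8, 9, 17.7]{EGA}.

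\section{Geometry}\label{Sec:Geometry}

\subsection{Proof of Theorem \ref{Thm:Geometry}}

For subvarieties defined over $k$, the statement is little more than the definition of largeness.

\begin{lemma}\label{Lem:GroundField}
Let $W \subset U$ be a smooth integral subvariety of positive dimension. Then there is a connected finite \'etale cover $U' \to U$ such that every connected component of $W \times_U U'$ has degree at least $d$ over $W$.
\end{lemma}

\begin{proof}
The variety $W$ is a dense open subset of the normalization $\tilde W$ of its closure in $U$. A connected \'etale cover of $\tilde W$ is normal, hence irreducible, so it stays connected over $W$. Thus $\pi_1^\et(W) \to \pi_1^\et(\tilde W)$ is surjective, and $\pi_1^\et(W)$ has infinite image in the profinite group $\pi_1^\et(U)$. Choose a finite quotient $G$ of the latter in which the image $H$ of $\pi_1^\et(W)$ has at least $d$ elements, and let $U'$ be the corresponding Galois cover. The connected components of $W \times_U U'$ correspond to the cosets of $H$ in $G$, and each has degree $\# H$.
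\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Geometry}]
The conclusion depends only on the generic point of $Y$, so we may replace $Y$ by its smooth locus. Spreading out gives a finitely generated $k$-algebra $A \subset F$ and a subscheme $\cY \subset U \times_k \Spec A$ with $\cY_F = Y$, smooth over $A$, whose fibers are geometrically integral of dimension $\dim Y$. Let $W \subset U$ be the fiber at a $k$-point $t$ of $\Spec A$. We show that the cover $U'$ attached to $W$ by Lemma~\ref{Lem:GroundField} works for $Y$.

Choose a finite extension $E \subset F$ of the fraction field of $A$ such that the irreducible components of $\cY_E \times_U U'$ are geometrically irreducible. Replace $A$ by its integral closure in $E$, the scheme $\cY$ by its base change, and $t$ by a point above it. This changes neither $Y$ nor $W$.

Now $\cY \times_U U'$ is smooth over the normal ring $A$. It is therefore normal, hence the disjoint union of its irreducible components $\cZ$, and each of them dominates $\Spec A$. By the choice of $E$, the irreducible components of $Y \times_U U'$ are the schemes $\cZ_F$. Each $\cZ$ is finite \'etale over the connected scheme $\cY$, so its degree is constant and can be computed over $W$. There it is at least $d$, because $\cZ_t$ is a non-empty union of connected components of $W \times_U U'$.
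\end{proof}

\begin{remark}
In particular $U_F$ has large \'etale fundamental group. For non-proper $U$, this point is raised in a footnote to \cite[\S 1.2.2]{BM}.
\end{remark}

\subsection{Limits of points}\label{Sec:Ultra}

Fix a non-principal ultrafilter on the positive integers. A property holds for \emph{almost all} $i$ if the set where it holds belongs to the ultrafilter. Finitely many such properties hold simultaneously for almost all $i$, and in particular for infinitely many $i$. A sequence with values in a finite set takes one and the same value for almost all $i$.

Let $F$ be the ring of sequences in $\bar K$, modulo those that vanish for almost all $i$. It contains $\bar K$ as the constant sequences. It is an algebraically closed field, since inverses and roots of polynomials can be taken term by term.

Let $V$ be a variety over $\bar K$, and let $v_i \in V(\bar K)$ be given for almost all $i$. Almost all $v_i$ lie in one affine chart, and their sequences of coordinates define a point $\lim_i v_i \in V(F)$. This construction commutes with products and with morphisms over $\bar K$. A polynomial over $\bar K$ vanishes at the limit if and only if it vanishes at almost all terms. Hence, for any subvariety $W \subset V$ over $\bar K$,
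\begin{equation}\label{Eq:Transfer}
\lim_i v_i \in W(F) \iff v_i \in W(\bar K) \text{ for almost all } i.
\end{equation}

\section{Arithmetic}\label{Sec:Arithmetic}

\subsection{Heights}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\bbQ$, and set $\lambda_v = [K_v:\bbQ_v]/[K:\bbQ]$. The weights $\lambda_v$ of the places above a given place of $\bbQ$ add up to $1$. The product formula reads $\sum_v \lambda_v \log|\alpha|_v = 0$ for $\alpha \in K^\times$. A point $x$ of projective space with coordinate vector $w$ has height
\[ h(x) = \sum_v \lambda_v \log \|w\|_v, \qquad \|w\|_v := \max_l |w_l|_v, \]
and this does not change when $K$ is enlarged.

We shall use one standard property of heights \cite[\S B.3]{HS}. If $\pi$ and $\phi$ are morphisms from a projective variety to projective spaces with $\phi^*\cO(1) \cong \pi^*\cO(q)$, then
\begin{equation}\label{Eq:Heights}
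h(\phi(z)) = q\, h(\pi(z)) + O(1)
\end{equation}
for all $\bar K$-points $z$.

\subsection{Proof of Theorem \ref{Thm:Arithmetic}}

Unramifiedness enters through Taylor's formula.

\begin{lemma}\label{Lem:Taylor}
Let $\fo$ be a ring, $A$ an unramified $\fo[t_1,\dots,t_n]$-algebra, and $I$ the kernel of a morphism of $\fo$-algebras $z \colon A \to \fo$. Then every element of $A$ is congruent modulo $I^m$ to a polynomial in $\fo[t_1,\dots,t_n]$ of degree less than $m$.
\end{lemma}

\begin{proof}
Since $A$ is unramified over $\fo[t_1,\dots,t_n]$, the $dt_l$ generate $\Omega^1_{A/\fo}$. So the elements $u_l = t_l - z(t_l)$ generate the $\fo$-module $I/I^2 \cong \Omega^1_{A/\fo} \otimes_A \fo$. For each $r \ge 0$, the monomials of degree $r$ in the $u_l$ then generate the $\fo$-module $I^r/I^{r+1}$. Apply this successively for $r = 0, \dots, m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Arithmetic}]
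Let $w_j \in K^{n'+1}$ be a coordinate vector for $\phi(z_j)$. By (1), the matrix with columns $w_1,\dots,w_N$ has a non-zero $N \times N$ minor $\Delta$. We claim that
\begin{equation}\label{Eq:Local}
\frac{|\Delta|_v}{\|w_1\|_v \cdots \|w_N\|_v} \le
\begin{cases}
N! & \text{if } v \mid \infty, \\
p^{-mN/2} & \text{if } v \mid p, \\
1 & \text{otherwise.}
\end{cases}
\end{equation}
Granting this, the product formula gives
\[ 0 \le \sum_j h(\phi(z_j)) + \log N! - \frac{mN}{2} \log p, \]
and it remains to divide by $N$.

Only the case $v \mid p$ of \eqref{Eq:Local} needs proof. Extend scalars to the local ring $\fo$ of $R$ at $v$. The sections $z_j$ of $\cV_\fo$ all pass through the same point of the special fiber. Take an affine neighborhood $\Spec A$ of that point which $\pi$ and $\phi$ both send into standard affine charts. On it, $\pi$ is given by affine coordinates $t_1,\dots,t_n \in A$, and $\phi$ by homogeneous coordinates $f_0,\dots,f_{n'} \in A$, one of which equals $1$. The $z_j$ become morphisms $A \to \fo$ that agree modulo $p$. The left-hand side of \eqref{Eq:Local} is unaffected by rescaling the $w_j$, so we may take $w_j = (z_j(f_l))_l$. Then $\|w_j\|_v = 1$.

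Let $I = \ker z_1$. For every $j$ we have $z_j(I) \subset p\fo$, hence $z_j(I^m) \subset p^m\fo$. By Lemma~\ref{Lem:Taylor}, each $f_l$ is congruent modulo $I^m$ to a polynomial $P_l$ of degree less than $m$ in $t_1, \dots, t_n$. Therefore
\[ \Delta = \det(M_0 + p^m M_1), \]
where $M_0$ and $M_1$ have entries in $\fo$, and $M_0$ is a submatrix of $(z_j(P_l))_{l,j}$. The $P_l$ are dehomogenized forms of degree $m$, so (2) shows that $M_0$ has rank at most $N/2$. Expand the determinant by multilinearity in the rows. The terms with more than $N/2$ rows from $M_0$ vanish. The others have at least $N/2$ rows from $p^m M_1$, so their absolute value is at most $p^{-mN/2}$.
\end{proof}

\subsection{Lifting points}

The first half of the next lemma is the Chevalley--Weil theorem \cite[\S 4.2]{Ser}.

\begin{lemma}\label{Lem:CW}
Let $\cU' \to \cU$ be a finite \'etale morphism of degree $D \ge 1$ between schemes over $R = \cO_K[1/s]$. Then there is a finite extension $K'$ of $K$ such that, with $R' = \cO_{K'}[1/s]$, every point of $\cU(R)$ lifts to $\cU'(R')$.

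Moreover, for every prime $p \nmid s$, the fibers of $\cU'(R'/pR') \to \cU(R'/pR')$ have at most $D^{[K':\bbQ]}$ elements.
\end{lemma}

\begin{proof}
A connected component of the fiber over a point of $\cU(R)$ is finite \'etale over $R$. It is thus the spectrum of $\cO_E[1/s]$, for an extension $E/K$ of degree at most $D$ unramified outside $s$. By Hermite's theorem \cite[\S 4.1]{Ser}, $\bar K$ contains only finitely many such extensions. Let $K'$ be their compositum.

The scheme $\Spec R'/pR'$ has at most $[K':\bbQ]$ connected components. Over each of them, a finite \'etale cover of degree $D$ has at most $D$ sections.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

\subsection{Reduction to Theorem \ref{Thm:Classes}}

Fix a finite set of places $S$, and embed $X$ in $\bbP^n_K$ by a power of $L$. Up to a bounded function, $h$ is a positive multiple of $h_L$ on $X$, so we may count points with respect to $h$. For $s$ divisible enough, the ring $R = \cO_K[1/s]$ contains $\cO_{K,S}$, and $U \to \bbP^n_K$ spreads out to an immersion $\cU_R \to \bbP^n_R$.

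Let $a \ge 1$ be an integer and $C$ the constant of Theorem~\ref{Thm:Classes}. For $c \ge a\log C$, Bertrand's postulate gives a prime $p$ with $\exp(c/a) \le p \le 2\exp(c/a)$. The set $\bbP^n(R/pR)$ has at most $p^{(n+1)[K:\bbQ]}$ elements, whence
\[ \log^+ \#\{x \in \cU(R) : h(x) \le c\} \le \log C + (n+1)[K:\bbQ]\Big(\frac{c}{a} + \log 2\Big). \]
Divide by $c$, let $c \to \infty$, and then let $a \to \infty$. The Main theorem follows, and it remains to prove Theorem~\ref{Thm:Classes}.

\subsection{Setup}

Take the notation of Theorem~\ref{Thm:Classes}. Let $\cX$ be the scheme-theoretic closure of $\cU$ in $\bbP^n_R$, and $X$ its generic fiber. Suppose that the theorem fails for some $a$. Then for every $i \ge 1$ there are a prime $p_i \ge i$ and distinct points $x_{i1}, \dots, x_{ii} \in \cU(R)$, congruent modulo $p_i$, with
\begin{equation}\label{Eq:Small}
h(x_{ij}) \le a \log p_i.
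\end{equation}
These properties persist when $K$ is replaced by a finite extension in $\bar K$ and $s$ by a multiple. In any case $p_i \nmid s$ for almost all $i$.

With $F$ as in Section~\ref{Sec:Ultra}, set $\xi_j = \lim_i x_{ij} \in U(F)$ for $j \ge 1$. These points are pairwise distinct, by \eqref{Eq:Transfer} applied to the diagonal. Their Zariski closure in $X_F$ therefore has an irreducible component $Y$ of dimension $e \ge 1$. The points $\xi_j$ that lie on $Y$ are dense in it.

\subsection{Geometric input}

Apply Theorem~\ref{Thm:Geometry} to the subvariety $Y \cap U_F$, with $k = \bar K$ and
\[ d = 3\,(3a)^e. \]
This gives a cover $U' \to U_{\bar K}$. Normalizing $X_{\bar K}$ in the function field of $U'$ extends it to a finite morphism $X' \to X_{\bar K}$. After enlarging $K$ and $s$, the latter spreads out to a finite morphism $\pi \colon \cX' \to \cX$ such that $\cU' := \pi^{-1}(\cU)$ is finite \'etale of constant positive degree over $\cU$.

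Enlarge $K$ once more, according to Lemma~\ref{Lem:CW}. Then each $x_{ij}$ lifts to a point $z_{ij} \in \cU'(R)$. Moreover there is an integer $b$ such that, for almost all $i$, the points $z_{i1},\dots,z_{ii}$ fall into at most $b$ congruence classes modulo $p_i$. Set $\zeta_j = \lim_i z_{ij} \in U'(F)$, so that $\pi(\zeta_j) = \xi_j$.

\begin{claim}\label{Claim}
There are an integral closed subvariety $Y' \subset X'_F$ and a set $J$ of positive integers such that:
\begin{enumerate}
\item $\pi$ maps $Y'$ onto $Y$, with degree at least $d$;
\item the points $\zeta_j$, for $j \in J$, form a dense subset of $Y'$;
\item given $j, j' \in J$, the points $z_{ij}$ and $z_{ij'}$ are congruent modulo $p_i$ for almost all $i$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For almost all $i$, label the congruence classes met by $z_{i1},\dots,z_{ii}$ with distinct elements of $\{1,\dots,b\}$. For fixed $j$, the label of $z_{ij}$ takes one value $\gamma_j$ for almost all $i$. For each $j$ with $\xi_j \in Y$, let $Y'_j$ be the closure in $X'_F$ of an irreducible component of $\pi^{-1}(Y \cap U_F)$ containing $\zeta_j$.

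The pair $(\gamma_j, Y'_j)$ takes finitely many values, and $Y$ is irreducible. So there is a set $J$ on which this pair has a constant value $(\gamma, Y')$, and such that the $\xi_j$ with $j \in J$ are dense in $Y$. Then (3) is clear, and (1) holds by the choice of the cover. The closure of $\{\zeta_j : j \in J\}$ lies in $Y'$ and maps onto $Y$. Since $Y'$ is irreducible of dimension $e$, this gives (2).
\end{proof}

\subsection{Arithmetic input}

The line bundle $M = \pi^*\cO(1)$ is ample on $\cX'$. For an integer $q \ge 1$, set
\[ m = 3aq, \qquad N = \dim_F \Gamma(Y', M^{\otimes q}), \qquad r = \dim_F \Gamma(Y, \cO(m)). \]
The leading terms of the Hilbert polynomials of $Y'$ and $Y$ give, as $q \to \infty$,
\[ N \sim \deg(Y'/Y)\, \deg(Y)\, \frac{q^e}{e!}, \qquad r \sim (3a)^e \deg(Y)\, \frac{q^e}{e!}. \]
Since $\deg(Y'/Y) \ge 3\,(3a)^e$, we have $r \le N/2$ for large $q$. By Serre's theorems \cite[II.5.17, III.5.3]{Har}, for large $q$ the bundle $M^{\otimes q}$ is also globally generated on $\cX'$, and the restriction map $\Gamma(X'_F, M^{\otimes q}) \to \Gamma(Y', M^{\otimes q})$ is onto. Fix a $q$ with these three properties.

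Generators of the $R$-module $\Gamma(\cX', M^{\otimes q})$ define a morphism $\phi \colon \cX' \to \bbP^{n'}_R$ with $\phi^*\cO(1) \cong \pi^*\cO(q)$. By flat base change they span $\Gamma(X'_F, M^{\otimes q})$ over $F$, and hence their restrictions span $\Gamma(Y', M^{\otimes q})$. So the linear span of $\phi(Y')$ has projective dimension $N-1$. By Claim~\ref{Claim}\,(2), there is a subset $J_0 \subset J$ with $N$ elements such that the points $\phi(\zeta_j)$, $j \in J_0$, are linearly independent. On the other hand, the points $\pi(\zeta_j)$, $j \in J_0$, lie on $Y$, so they impose at most $r \le N/2$ conditions in degree $m$.

Both properties are expressed by the vanishing or non-vanishing of minors. By \eqref{Eq:Transfer}, they are shared by the points $z_{ij}$, $j \in J_0$, for almost all $i$. By Claim~\ref{Claim}\,(3), these $N$ points are also congruent modulo $p_i$ for almost all $i$. Finally, $\pi \colon \cU' \to \bbP^n_R$ is unramified, being an \'etale morphism followed by an immersion. Theorem~\ref{Thm:Arithmetic} therefore applies with $\cV = \cU'$. Together with \eqref{Eq:Heights} and \eqref{Eq:Small}, it yields
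\[ \frac{3aq}{2} \log p_i \le \max_{j \in J_0} h(\phi(z_{ij})) + \log N \le aq \log p_i + O(1) \]
for almost all $i$, with an implied constant independent of $i$. This is impossible, because $p_i \ge i$. Theorem~\ref{Thm:Classes} is proved, and with it the Main theorem. \qed

\end{document}
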